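\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The critical charge in a self-generated magnetic field]{The critical nuclear charge of a one-electron atom in a self-generated magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A one-electron atom with spin collapses in its own magnetic field when the nuclear charge exceeds a critical value $Z_c$. This was discovered in 1986 by Fr\"ohlich, Lieb, Loss and Yau, and the size of $Z_c$ has been known only roughly since then. We locate it within a factor $1.55$ by proving that $6.4<\alpha^2Z_c<9.9$, where $\alpha$ is the fine structure constant. For the physical value of $\alpha$ this gives $120\,000<Z_c<186\,000$. In particular, the threshold is not determined by the Loss--Yau zero mode.
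\end{abstract}

\maketitle

\section{Introduction}

We study the stability of the energy
\begin{equation}\label{energy}
\mathcal E(\psi,A)=\int_{\R^3}|\bm\sigma\cdot(-i\nabla-A)\psi|^2\,dx-Z\int_{\R^3}\frac{|\psi|^2}{|x|}\,dx+\frac1{8\pi\alpha^2}\int_{\R^3}|B|^2\,dx
\end{equation}
under the constraint $\|\psi\|_{L^2}=1$. It describes an electron with spin which interacts with a fixed nucleus of charge $Z>0$ and with a classical magnetic field $B=\curl A$. The pair $(\psi,A)$ varies in
$$
X=\left\{(\psi,A)\;;\;\psi\in H^1(\R^3,\C^2),\ A\in L^6(\R^3,\R^3),\ \nabla A\in L^2\right\}.
$$
One may also require $\dive A=0$, which can always be achieved by a gauge transformation within $X$. The constant $\alpha>0$ has the physical value $1/137.036$, and $\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ with
$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
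\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

A pair $(\psi,A)\in X$ with $\psi\ne0$ is called a zero mode if
\begin{equation}\label{zeromode}
\bm\sigma\cdot(-i\nabla-A)\psi=0\,.
\end{equation}
Fr\"ohlich, Lieb and Loss \cite{FLL} proved that $\mathcal E$ is bounded from below for $Z<Z_c$ and unbounded from below for $Z>Z_c$, where
\begin{equation}\label{defK}
Z_c=\frac{K}{8\pi\alpha^2}\,,\qquad
K=\inf\left\{\frac{\int|B|^2\,dx\,\int|\psi|^2\,dx}{\int|\psi|^2|x|^{-1}\,dx}\;;\;(\psi,A)\mbox{ is a zero mode}\right\}.
\end{equation}
They also showed that $K\ge24$, that is, $Z_c\ge17\,900$. Loss and Yau \cite{LY} proved that $Z_c$ is finite by constructing the first zero modes. Their basic example satisfies
\begin{equation}\label{LYmode}
|\psi|=\frac1{1+|x|^2}\,,\qquad |B|=\frac{12}{(1+|x|^2)^2}\,,
\end{equation}
and gives $K\le9\pi^3\approx279$, or $Z_c<209\,000$. Many other zero modes have been found since (see for instance \cite{AMN,ES}), but to our knowledge this upper bound has not been improved.

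Frank and Loss \cite{FL} raised the lower bound to $K\ge32\pi/3\approx33.5$, so that $Z_c>25\,000$, and pointed out the large gap that remains. Their main tool is a refined Kato inequality for solutions of \eqref{zeromode} (compare \cite{CGH}), which gives
\begin{equation}\label{FLineq}
\int_{\R^3}|B|\,|\psi|\,dx\ge2\int_{\R^3}\big|\nabla|\psi|^{1/2}\big|^2\,dx\,.
\end{equation}
It also implies $\|B\|_{L^{3/2}}\ge2S$, where $S$ is the Sobolev constant. Wang and Zhang \cite{WZ1,WZ2} recently obtained the optimal inequality $\|B\|_{L^{3/2}}\ge4S$ from their sharp curl--Sobolev inequality, and noted that progress on this question also improves the stability threshold. This route has a ceiling, however. It bounds $K$ by combining $\int|B||\psi|\le\|B\|_{L^2}\|\psi\|_{L^2}$ with an inequality of the form
$$
\Big(\int_{\R^3}|B|\,|\psi|\,dx\Big)^2\ge C\int_{\R^3}\frac{|\psi|^2}{|x|}\,dx\,,
$$
and the example \eqref{LYmode} shows that necessarily $C\le9\pi^3/2<140$.

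We go beyond this ceiling, and we also lower the upper bound.

\begin{thm}\label{main}
The constant $K$ satisfies $161<K<249$. More precisely,
\begin{equation}\label{bounds}
96\Big(\frac{23}{25}\Big)^2\Big(\frac74\Big)^{2/3}\Big(\frac{\pi^5}{120}\Big)^{1/3}
\le K\le\frac{16\pi^3}{81}\,\frac{384\log2-163}{8\log2-3}\,.
\end{equation}
Hence $6.4<\alpha^2Z_c<9.9$, and $120\,000<Z_c<186\,000$ for the physical value of $\alpha$. In particular, the Loss--Yau mode \eqref{LYmode} is not a minimizer for \eqref{defK}.
\end{thm}

\begin{rem}
The two sides of \eqref{bounds} are approximately $161.21$ and $248.26$. We do not expect either to be optimal. The theorem falls short of giving the exact value of $Z_c$, and it does not decide whether the atom is stable at $Z=Z_c$.
\end{rem}

The lower bound uses the fact, observed in \cite{LY}, that the spin density of a zero mode is divergence free. Like Frank and Loss, we integrate the square of the Dirac equation against a power of $|\psi|$, but we choose a different power. For this choice the mixed terms cancel, and we gain a positive term which measures the curvature of the integral curves of the spin density. The main difficulty is to use this term, because these curves may be straight in any given region. We do so by inserting a matrix adapted to the curves into the mass transport proof of the Gagliardo--Nirenberg inequality due to Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The idea of pairing a positive symmetric tensor with a transport map comes from Serre's compensated integrability \cite{Serre}. The upper bound comes from an explicit family of zero modes which decay faster than \eqref{LYmode}.

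Section \ref{secproof} contains these inequalities, the new zero modes and the proof of the theorem. The integrals needed for the upper bound are evaluated in the Appendix.

\section{Proof of Theorem \ref{main}}\label{secproof}

We begin with the lower bound. Until Lemma \ref{lemcoulomb} we fix a zero mode $(\psi,A)$, and we write
$$
\rho=|\psi|^2,\qquad j=\langle\psi,\bm\sigma\psi\rangle
$$
for its density and its spin density. The scalar product of $\C^2$ is antilinear in the first variable, and repeated indices are summed. Integrals are over $\R^3$ unless another domain is indicated.

\begin{lem}\label{lemreg}
We have $\psi\in H^2(\R^3,\C^2)$. Consequently $\rho$ and $j$ are bounded, continuous, and belong to $H^2\cap W^{1,1}$.
\end{lem}

\begin{proof}
Since $(\bm\sigma\cdot\nabla)^2=\Delta$ and the Riesz transforms are bounded, $\bm\sigma\cdot\nabla\psi\in L^p$ implies $\nabla\psi\in L^p$ for $1<p<\infty$. From $A,\psi\in L^6$ and \eqref{zeromode} we get $\nabla\psi\in L^3$, and hence $\psi\in L^{12}$. Then $A\psi\in L^4$, so that $\psi\in W^{1,4}\subset L^\infty$. It follows that $\nabla(A\psi)\in L^2$. Thus $\bm\sigma\cdot\nabla\psi\in H^1$ and $\psi\in H^2$. The last statement holds because $H^2(\R^3)$ is an algebra of bounded continuous functions and $|\psi||\nabla\psi|\in L^1$.
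\end{proof}

\begin{lem}\label{lemid}
We have $|j|=\rho$, $\dive j=0$ and, almost everywhere,
\begin{equation}\label{identity}
4\rho\,B\cdot j=|\nabla j|^2+|\curl j|^2-2\rho\,\Delta\rho\,.
\end{equation}
\end{lem}

\begin{proof}
At each point, the vectors $\sigma_1\psi$, $\sigma_2\psi$, $\sigma_3\psi$ and $i\psi$ have length $|\psi|$ and are mutually orthogonal in $\C^2\simeq\R^4$. Therefore, for every $\chi\in\C^2$,
\begin{equation}\label{parseval}
\rho\,|\chi|^2=\sum_{m=1}^3\big(\re\langle\psi,\sigma_m\chi\rangle\big)^2+\big(\im\langle\psi,\chi\rangle\big)^2 .
\end{equation}
The choice $\chi=\psi$ gives $|j|=\rho$.

Let $D_k=\partial_k-iA_k$, so that $\sigma_kD_k\psi=0$. Since $A$ is real,
$$
\partial_kj_m=2\re\langle\psi,\sigma_mD_k\psi\rangle ,
$$
and taking the trace gives $\dive j=0$. Next, the relations $\sigma_k\sigma_l=\delta_{kl}+i\epsilon_{klm}\sigma_m$ give
$$
0=\langle\psi,\sigma_k\sigma_lD_l\psi\rangle=\langle\psi,D_k\psi\rangle+i\epsilon_{klm}\langle\psi,\sigma_mD_l\psi\rangle .
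$$
The imaginary part of this identity reads $\im\langle\psi,D_k\psi\rangle=-\frac12(\curl j)_k$. We apply \eqref{parseval} to $\chi=D_k\psi$ and sum over $k$ to obtain
$$
4\rho\sum_k|D_k\psi|^2=|\nabla j|^2+|\curl j|^2 .
$$
Finally, $0=(\sigma_kD_k)^2\psi=D_kD_k\psi+\bm\sigma\cdot B\,\psi$. Hence $\frac12\Delta\rho=\sum_k|D_k\psi|^2-B\cdot j$, and \eqref{identity} follows.
\end{proof}

We now set
$$
g=\rho^{1/3},\qquad n=\frac j\rho\,,\qquad\kappa=(n\cdot\nabla)n\,.
$$
The last two functions are defined on the open set $\{\rho>0\}$, and we extend $\kappa$ by zero. The vector $\kappa$ is orthogonal to the unit vector $n$. It is the curvature vector of the integral curves of $j$. The following inequality takes the place of \eqref{FLineq}.

\begin{lem}\label{lemkato}
We have $\nabla g\in L^2$, $g\kappa\in L^2$ and
\begin{equation}\label{kato}
3\int|\nabla g|^2\,dx+\frac12\int g^2|\kappa|^2\,dx\le\int|B|\,g^2\,dx\,.
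\end{equation}
\end{lem}

\begin{proof}
The right-hand side is finite, since $B\in L^2$ and $g^4=\rho^{4/3}\in L^1$.

Let $\Sigma$ be the symmetric part of the matrix $\nabla j$, and let $\tau=\partial_kj_l\,\partial_lj_k$. Then
$$
|\nabla j|^2=2|\Sigma|^2-\tau,\qquad|\curl j|^2=2|\Sigma|^2-2\tau .
$$
For $\delta>0$, define
$$
\omega=(\rho+\delta)^{-4/3},\qquad\theta=\frac{\rho}{\rho+\delta}\in[0,1),\qquad\mbox{so that}\quad\rho\nabla\omega=-\frac43\,\theta\,\omega\,\nabla\rho\,.
$$
By Lemma \ref{lemreg}, the functions $\omega\,\partial_kj_l$ and $\omega\rho$ belong to $H^1$. We may thus integrate by parts and, using $\dive j=0$, we find
$$
\int\omega\,\tau\,dx=-\int\nabla\omega\cdot(j\cdot\nabla)j\,dx,\qquad
-\int\omega\rho\,\Delta\rho\,dx=\int\Big(1-\frac43\theta\Big)\omega\,|\nabla\rho|^2\,dx\,.
$$
Multiply \eqref{identity} by $\omega$ and integrate. Since $\nabla j$ and $\nabla\rho$ vanish almost everywhere on $\{\rho=0\}$, the result is
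\begin{equation}\label{weighted}
4\int\omega\rho\,B\cdot j\,dx=\int_{\{\rho>0\}}\omega\,W\,dx\,,
\end{equation}
where
$$
W=4|\Sigma|^2-4\theta\,\nabla\rho\cdot(n\cdot\nabla)j+\Big(2-\frac83\theta\Big)|\nabla\rho|^2 .
$$

On $\{\rho>0\}$ write $\nabla\rho=a\,n+v$ with $v\perp n$, and let $w=\rho\kappa$. Then
$$
(n\cdot\nabla)j=a\,n+w,\qquad n_l\nabla j_l=\nabla\rho=a\,n+v,\qquad\Sigma\,n=a\,n+\frac{v+w}2\,.
$$
As $\Sigma$ is trace free, its $2\times2$ block on the plane $n^\perp$ has trace $-a$, and hence squared norm at least $a^2/2$. Therefore
$$
|\Sigma|^2\ge\frac32a^2+\frac12|v+w|^2 ,
$$
and
\begin{align*}
W&\ge6a^2+2|v+w|^2-4\theta\,(a^2+v\cdot w)+\Big(2-\frac83\theta\Big)(a^2+|v|^2)\\
&=\frac43(a^2+|v|^2)+2\theta|w|^2+(1-\theta)\Big(\frac{20}3a^2+\frac23|v|^2+2|v+w|^2\Big)\\
&\ge\frac43|\nabla\rho|^2+2\theta\rho^2|\kappa|^2 .
\end{align*}
Since $\omega\rho\,|j|\le g^2$, we deduce from \eqref{weighted} that
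\begin{equation}\label{katodelta}
\int\omega\Big(\frac13|\nabla\rho|^2+\frac12\theta\rho^2|\kappa|^2\Big)dx\le\int|B|\,g^2\,dx\,.
\end{equation}

As $\delta\downarrow0$, both $\omega$ and $\theta$ increase. The functions $(\rho+\delta)^{1/3}-\delta^{1/3}$ converge uniformly to $g$, and their gradients are $\frac13\omega^{1/2}\nabla\rho$. By \eqref{katodelta} and monotone convergence, these gradients converge in $L^2$. Thus $\nabla g=\frac13\rho^{-2/3}\nabla\rho$ on $\{\rho>0\}$ and $\nabla g=0$ almost everywhere on the complement. The limit of \eqref{katodelta} is \eqref{kato}.
\end{proof}

The next lemma turns the curvature term into a gain in a Gagliardo--Nirenberg inequality. For $\beta=0$ it is one of the sharp inequalities of Del Pino and Dolbeault \cite{DPD}, and the proof reduces to that of \cite{CNV}.

\begin{lem}\label{lemtransport}
For every $\beta\ge0$,
\begin{equation}\label{transport}
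4\Big(\frac{\pi^2}4\Big)^{2/3}(1+\beta)^{2/3}\int g^4\,dx\le\Big(\int g^3\,dx\Big)^{2/3}\int\Big|\nabla g+\frac\beta3\,g\kappa\Big|^2dx\,.
\end{equation}
\end{lem}

\begin{proof}
Let $N=\int g^3$ and $P=\int g^4$. Consider the matrix field
$$
M=\rho\,(I+\beta\,n\otimes n)=|j|\,I+\beta\,\frac{j\otimes j}{|j|}\,,
$$
with $M=0$ where $j=0$. It is symmetric and nonnegative, and $\det M=(1+\beta)g^9$. It is a Lipschitz function of $j$, so $M\in W^{1,1}$. On $\{\rho>0\}$, the equation $\dive j=0$ gives $\dive(\rho\,n\otimes n)=\rho\kappa$. On $\{\rho=0\}$ we have $\nabla M=0$ almost everywhere. Hence
\begin{equation}\label{divM}
\dive M=3g^2\,Y,\qquad Y=\nabla g+\frac\beta3\,g\kappa\in L^2 .
\end{equation}

Let $F=g^4/P$, and let $G$ be a bounded probability density supported in a ball of radius $R$ centered at the origin. We use the theorems of Brenier and McCann \cite{Brenier,McCann1,McCann2}, in the form recalled in \cite{CNV}. There is a convex function $\varphi$ on $\R^3$, with $|\nabla\varphi|\le R$, whose gradient pushes $F\,dx$ forward to $G\,dy$. Moreover,
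$$
F=G(\nabla\varphi)\det H\qquad\mbox{a.e. on }\{F>0\},
$$
where $H\ge0$ is the density of the absolutely continuous part of the distributional Hessian of $\varphi$. By these two properties and H\"older's inequality,
\begin{align}
\int G^{3/4}\,dy&=\int_{\{F>0\}}F\,G(\nabla\varphi)^{-1/4}\,dx=P^{-3/4}\int g^3(\det H)^{1/4}\,dx\nonumber\\
&\le P^{-3/4}N^{1/4}\Big(\int g^3(\det H)^{1/3}\,dx\Big)^{3/4}.\label{step1}
\end{align}
The inequality between the arithmetic and geometric means gives
\begin{equation}\label{step2}
3(1+\beta)^{1/3}g^3(\det H)^{1/3}=3\big(\det M\det H\big)^{1/3}\le\tr(MH)\,.
\end{equation}

Let $\varphi_\varepsilon$ be a standard mollification of $\varphi$. Its gradient and Hessian are bounded and $M\in W^{1,1}$, so
$$
\int\tr(M\,\nabla^2\varphi_\varepsilon)\,dx=-\int\dive M\cdot\nabla\varphi_\varepsilon\,dx\,.
$$
As $\varepsilon\to0$, we have $0\le\nabla^2\varphi_\varepsilon\to H$ and $\nabla\varphi_\varepsilon\to\nabla\varphi$ almost everywhere, with $|\nabla\varphi_\varepsilon|\le R$. We use Fatou's lemma on the left and dominated convergence on the right. Together with \eqref{divM}, this yields
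\begin{equation}\label{step3}
\int\tr(MH)\,dx\le3\int g^2|Y|\,|\nabla\varphi|\,dx\le3\,\|Y\|_{L^2}\Big(P\int|y|^2G\,dy\Big)^{1/2}.
\end{equation}
Combining \eqref{step1}, \eqref{step2} and \eqref{step3}, we obtain
$$
\frac{\big(\int G^{3/4}\,dy\big)^{8/3}}{\int|y|^2G\,dy}\,(1+\beta)^{2/3}P\le N^{2/3}\,\|Y\|_{L^2}^2\,.
$$
Take for $G$ the normalized restriction of $G_*(y)=8\pi^{-2}(1+|y|^2)^{-4}$ to the ball of radius $R$, and let $R\to\infty$. Since
$$
\int G_*\,dy=\int|y|^2G_*\,dy=1,\qquad\int G_*^{3/4}\,dy=\Big(\frac8{\pi^2}\Big)^{3/4}\frac{\pi^2}4\,,
$$
the quotient on the left tends to $4(\pi^2/4)^{2/3}$.
\end{proof}

The Coulomb energy is controlled by a scalar inequality. We derive it from a four-dimensional case of \cite{DPD}.

\begin{lem}\label{lemcoulomb}
Let $f\in L^3\cap L^\infty(\R^3)$ be nonnegative, with $\nabla f\in L^2$. Then
\begin{equation}\label{coulomb}
\int\frac{f^3}{|x|}\,dx\le\frac38\Big(\frac{15}{2\pi}\Big)^{1/3}\Big(\int f^3\,dx\Big)^{1/3}\int|\nabla f|^2\,dx\,.
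\end{equation}
\end{lem}

\begin{proof}
Symmetric decreasing rearrangement preserves $\int f^3$, does not decrease the left-hand side and does not increase $\int|\nabla f|^2$ (see \cite{LL}). We may thus assume that $f=f(|x|)$ is radial. For $y\in\R^4$ let $U(y)=f(|y|^2)$. Then
\begin{gather*}
\int_{\R^4}U^3\,dy=\frac\pi4\int\frac{f^3}{|x|}\,dx,\qquad
\int_{\R^4}|y|^2U^3\,dy=\frac\pi4\int f^3\,dx,\\
\int_{\R^4}|\nabla U|^2\,dy=\pi\int|\nabla f|^2\,dx .
\end{gather*}
The function $U$ is bounded, and H\"older's inequality on $\{|y|>1\}$ shows that $U\in L^{5/2}(\R^4)$.

Theorem 1 of \cite{DPD}, in dimension $4$ and with $p=3/2$, states that
$$
\int_{\R^4}U^3\,dy\le C_0\Big(\int_{\R^4}|\nabla U|^2\,dy\Big)^{2/3}\Big(\int_{\R^4}U^{5/2}\,dy\Big)^{2/3},
$$
where $C_0$ is the constant for which $U_0=(1+|y|^2)^{-2}$ gives equality. An integration by parts shows that
$$
\int_{\R^4}U^{5/2}\,dy=-\frac58\int_{\R^4}U^{3/2}\,y\cdot\nabla U\,dy\le\frac58\Big(\int_{\R^4}|y|^2U^3\,dy\Big)^{1/2}\Big(\int_{\R^4}|\nabla U|^2\,dy\Big)^{1/2}.
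$$
Here too $U_0$ gives equality, because $\nabla U_0=-4y\,U_0^{3/2}$.

These two inequalities together prove \eqref{coulomb}, with the constant for which $f_0=(1+|x|)^{-2}$ gives equality. The value of this constant follows from
$$
\int\frac{f_0^3}{|x|}\,dx=\frac\pi5,\qquad\int f_0^3\,dx=\frac{2\pi}{15},\qquad\int|\nabla f_0|^2\,dx=\frac{8\pi}{15}\,.\qedhere
$$
\end{proof}

We turn to the zero modes used for the upper bound. The mode \eqref{LYmode} decays only like $|x|^{-2}$, and about $40\%$ of its mass lies outside the ball of radius $3$, where the Coulomb attraction is weak. A field of size $|x|^{-2}$ can reduce this tail and still has finite energy. As in \cite{LY}, we choose a spinor whose spin density is divergence free and recover $A$ from it.

\begin{lem}\label{lemfamily}
Let $c\ge1$. Write $\zeta=x_1+ix_2$ and $s=|\zeta|$, and set
$$
\mu=\frac{c^2}{2c-1},\qquad\nu=c-\mu,\qquad Q=1+x_3^2+\mu s^2,\qquad
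\phi=\begin{pmatrix}1+ix_3\\ ic\,\zeta\end{pmatrix}.
$$
Then the pair
\begin{equation}\label{family}
\psi_c=\frac{\phi}{Q^{\,c+1/2}}\,,\qquad
A_c=\frac{2c+1}{Q}\left(\frac{\langle\phi,\bm\sigma\phi\rangle}{|\phi|^2}-\nu\,(-x_2,x_1,0)\right)
\end{equation}
is a zero mode. For $c=1$ it is the Loss--Yau mode.
\end{lem}

\begin{proof}
Both functions are smooth. At infinity, $|\psi_c|+|\nabla\psi_c|=O(|x|^{-2c})$, $A_c=O(|x|^{-1})$ and $\nabla A_c=O(|x|^{-2})$. Thus $(\psi_c,A_c)\in X$.

We have
$$
-i\bm\sigma\cdot\nabla\phi=\begin{pmatrix}2c+1\\0\end{pmatrix},\qquad
\bm\sigma\cdot\nabla Q=2\begin{pmatrix}x_3&\mu\bar\zeta\\ \mu\zeta&-x_3\end{pmatrix},
$$
and therefore
$$
-i\bm\sigma\cdot\nabla\psi_c=\frac{2c+1}{Q^{\,c+3/2}}\begin{pmatrix}1+ix_3-\mu(c-1)s^2\\ i\mu\zeta+(c-\mu)x_3\zeta\end{pmatrix}.
$$
On the other hand,
$$
\big(\bm\sigma\cdot\langle\phi,\bm\sigma\phi\rangle\big)\phi=|\phi|^2\phi,\qquad
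(x_1\sigma_2-x_2\sigma_1)\phi=\begin{pmatrix}cs^2\\ i\zeta(1+ix_3)\end{pmatrix},
$$
so that
$$
\bm\sigma\cdot A_c\,\psi_c=\frac{2c+1}{Q^{\,c+3/2}}\begin{pmatrix}1+ix_3-\nu cs^2\\ i(c-\nu)\zeta+\nu x_3\zeta\end{pmatrix}.
$$
The two expressions agree, because $\nu=c-\mu$ and $\nu c=\mu(c-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\psi,A)$ be any zero mode, and set
$$
N=\int g^3\,dx=\int|\psi|^2\,dx,\qquad P=\int g^4\,dx,\qquad T=\int|\nabla g|^2\,dx\,.
$$
These numbers are finite and positive. Define $t\ge0$ by $\int g^2|\kappa|^2\,dx=9t^2T$.

Lemma \ref{lemkato} and the Cauchy--Schwarz inequality give
$$
P\int|B|^2\,dx\ge9\,T^2\Big(1+\frac32t^2\Big)^2 .
$$
Lemma \ref{lemtransport} with $\beta=3/4$ and the triangle inequality in $L^2$ give
$$
4\Big(\frac{\pi^2}4\Big)^{2/3}\Big(\frac74\Big)^{2/3}P\le N^{2/3}\,T\Big(1+\frac34t\Big)^2 .
$$
Lemma \ref{lemcoulomb} with $f=g$ gives
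$$
\int\frac{|\psi|^2}{|x|}\,dx\le\frac38\Big(\frac{15}{2\pi}\Big)^{1/3}N^{1/3}\,T\,.
$$
When these three inequalities are combined, $P$ and $T$ cancel and we are left with
$$
\frac{\int|B|^2\,dx\,\int|\psi|^2\,dx}{\int|\psi|^2|x|^{-1}\,dx}\ge96\Big(\frac74\Big)^{2/3}\Big(\frac{\pi^5}{120}\Big)^{1/3}\left(\frac{1+\frac32t^2}{1+\frac34t}\right)^2 .
$$
The last fraction is at least $23/25$ for every $t\ge0$. Indeed,
$$
25\Big(1+\frac32t^2\Big)-23\Big(1+\frac34t\Big)=\frac{75}2t^2-\frac{69}4t+2
$$
has discriminant $(69/4)^2-300<0$. This proves the lower bound in \eqref{bounds}.

For the upper bound we use the zero mode \eqref{family} with $c=3/2$. We show in the Appendix that it satisfies
\begin{equation}\label{valueB}
\int|B|^2\,dx=\frac{8\pi^2}{27}\,(384\log2-163)
\end{equation}
and
\begin{equation}\label{valuepsi}
\int|\psi|^2\,dx=\frac{8\pi^2}{27}\,,\qquad\int\frac{|\psi|^2}{|x|}\,dx=\frac{4\pi}9\,(8\log2-3)\,.
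\end{equation}
Inserting these values in \eqref{defK} gives the upper bound in \eqref{bounds}. It is smaller than the value $9\pi^3$ of the Loss--Yau mode. The bounds on $Z_c$ follow from $\alpha^2Z_c=K/(8\pi)$.
\end{proof}

\appendix\section{}

Throughout the Appendix, $(\psi,A)$ is the zero mode \eqref{family} with $c=3/2$, so that $\mu=9/8$ and $\nu=3/8$. We write $\ell=\log2$.

\subsection{}
We first prove \eqref{valueB}. In cylindrical coordinates $(s,\vartheta,x_3)$, let
$$
\lambda=1+x_3^2,\qquad u=\frac{9s^2}{8\lambda},\qquad p=\frac1{(1+u)(1+2u)},\qquad q=\frac1{1+u}\,.
$$
Then $Q=\lambda(1+u)$ and $|\phi|^2=\lambda(1+2u)$. The cylindrical components of $\langle\phi,\bm\sigma\phi\rangle$ are $3sx_3$, $3s$ and $\lambda(1-2u)$. Hence
$$
A_s=\frac{12\,sx_3\,p}{\lambda^2},\qquad A_\vartheta=\frac{12\,s\,p}{\lambda^2}-\frac{3\,s\,q}{2\lambda},\qquad A_3=\frac{4(1-2u)\,p}{\lambda}\,.
$$
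Using $s\,\partial_su=2u$, $\partial_3u=-2x_3u/\lambda$ and $dp/du=-(3+4u)p^2$, we find
\begin{align*}
B_s&=-\partial_3A_\vartheta=\frac{24\,sx_3}{\lambda^2}\Big(\frac{(2+3u)p^2}{\lambda}-\frac{q^2}8\Big),\\
B_\vartheta&=\partial_3A_s-\partial_sA_3=\frac{12\,s\,p^2}{\lambda^2}\Big(\frac34-u^2+\frac{2(2+3u)}{\lambda}\Big),\\
B_3&=\frac1s\,\partial_s(sA_\vartheta)=\frac{24}{\lambda}\Big(\frac{(1-2u^2)p^2}{\lambda}-\frac{q^2}8\Big).
\end{align*}

For integrands independent of $\vartheta$ we have $dx=\frac{8\pi}9\lambda\,du\,dx_3$. Since $s^2=\frac89\lambda u$ and $x_3^2=\lambda-1$, the variables separate. The integrals in $x_3$ are
$$
\int_\R\lambda^{-k}\,dx_3=\pi,\ \frac\pi2,\ \frac{3\pi}8,\ \frac{5\pi}{16}\qquad\mbox{for }k=1,2,3,4 .
$$
The integrals in $u$, all over $(0,\infty)$, are
\begin{align*}
&\int u(2+3u)^2p^4\,du=\frac{19}3-9\ell,&&\int u(2+3u)p^2q^2\,du=4\ell-\frac83,\\
&\int u\Big(\frac34-u^2\Big)^2p^4\,du=3\ell-\frac{199}{96},&&\int u\Big(\frac34-u^2\Big)(2+3u)p^4\,du=\frac{25}3-12\ell,\\
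&\int(1-2u^2)^2p^4\,du=16\ell-11,&&\int(1-2u^2)p^2q^2\,du=\frac{17}3-8\ell,\\
&\int uq^4\,du=\frac16,&&\int q^4\,du=\frac13\,.
\end{align*}
They are elementary: the substitution $u=\xi/(1-\xi)$ turns each of them into the integral over $(0,1)$ of a polynomial divided by a power of $1+\xi$. We obtain
\begin{align*}
\int B_s^2\,dx&=\frac{4096\pi^2}9\left[\frac1{16}\Big(\frac{19}3-9\ell\Big)-\frac1{32}\Big(4\ell-\frac83\Big)+\frac1{768}\right]\\
&=\pi^2\Big(\frac{656}3-\frac{2816}9\,\ell\Big),\\
\int B_\vartheta^2\,dx&=\frac{1024\pi^2}9\left[\frac12\Big(3\ell-\frac{199}{96}\Big)+\frac32\Big(\frac{25}3-12\ell\Big)+\frac54\Big(\frac{19}3-9\ell\Big)\right]\\
&=\pi^2\Big(\frac{59536}{27}-\frac{9472}3\,\ell\Big),\\
\int B_3^2\,dx&=512\pi^2\left[\frac38(16\ell-11)-\frac18\Big(\frac{17}3-8\ell\Big)+\frac1{192}\right]\\
&=\pi^2\,(3584\,\ell-2472).
\end{align*}
The sum is $\pi^2\big(\frac{1024}9\ell-\frac{1304}{27}\big)$, which is \eqref{valueB}.

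\subsection{}
It remains to prove \eqref{valuepsi}. In the same variables, $|\psi|^2=\lambda^{-3}(1+2u)(1+u)^{-4}$, so
$$
\int|\psi|^2\,dx=\frac{8\pi}9\int_\R\frac{dx_3}{\lambda^2}\int_0^\infty\frac{1+2u}{(1+u)^4}\,du=\frac{8\pi}9\cdot\frac\pi2\cdot\frac23=\frac{8\pi^2}{27}\,.
$$
For the Coulomb energy, let $y=(\sqrt\mu\,x_1,\sqrt\mu\,x_2,x_3)$, $r=|y|$ and $\eta=y_3/r$. Then $dx=\frac89\,dy$ and
$$
|\psi|^2=\frac{1+(2-\eta^2)r^2}{(1+r^2)^4}\,,\qquad|x|=\frac r3\sqrt{8+\eta^2}\,.
$$
The integrals of $r(1+r^2)^{-4}$ and $r^3(1+r^2)^{-4}$ over $(0,\infty)$ equal $1/6$ and $1/12$. Hence
$$
\int\frac{|\psi|^2}{|x|}\,dx=\frac{4\pi}9\int_{-1}^1\frac{4-\eta^2}{\sqrt{8+\eta^2}}\,d\eta=\frac{4\pi}9\,(8\ell-3)\,,
$$
where we used $\int_{-1}^1(8+\eta^2)^{-1/2}\,d\eta=\ell$ and $\int_{-1}^1\eta^2(8+\eta^2)^{-1/2}\,d\eta=3-4\ell$.

\end{document}
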